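\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact scaling laws for slow light and the subdiffusive-ballistic
crossover in fractal-kagom\'{e} waveguide networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how light spreads in a kagom\'{e} waveguide network whose
triangles are filled with Sierpinski gaskets of generation $n$. Every positive
moment of the intensity, averaged over the source node and over a time $T$, is
obtained up to constant factors independent of both $n$ and $T$. The mean
square displacement is of order $T^{s}+(4/15)^{n}T^{2}$, where $s$ solves an
explicit equation and lies between $0.771$ and $0.800$. The first term is
subdiffusion through the hierarchy of flat bands, and the second is ballistic
slow light. Staggered localization leaves an algebraic intensity tail of
exponent $\log_2(3/2)$, and the moment exponents have a kink at an order
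between $3.3$ and $3.5$. The same laws hold for the kagom\'{e} strip, the
kagom\'{e} plane and every other periodic lattice of corner sharing triangles.
The tight binding model is solved as well, which gives the exact site averaged
transport exponents of the gasket itself.
\end{abstract}

\maketitle

\section{Introduction}

Destructive interference can confine a wave to a finite cluster of a periodic
lattice, and so produce a flat band. Nandy and Chakrabarti~\cite{nc} proposed
to multiply such bands by placing a Sierpinski gasket (SPG) in each triangle
of a kagom\'{e} waveguide strip. With a real space renormalization group
(RSRG) method they found a nested family of flat bands. They argued that
localization sets in at staggered length scales, that the dispersive bands
slow down as the generation grows, and that a crossover between the two kinds
of mode can be engineered. These three effects were described qualitatively.

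The spectral side of the problem is well understood. Decimation gives the
spectrum of the gasket~\cite{domany,fs,tep} and of lattices assembled from
gaskets~\cite{st}. Flat bands have been counted in several gasket decorated
lattices~\cite{pal,ribbon}, and a Sierpinski-kagom\'{e} photonic crystal has
been realized~\cite{yan}.

The motion of a pulse is less well understood, even on the gasket alone.
Rojo-Franc\`{a}s \textit{et al.}~\cite{rojo} fitted a site averaged mean square
displacement $\tau^{0.73}$, with $\tau$ the time, and supported it by a scaling
argument with a single exponent. For the Grover walk, whose scattering rule is
that of a waveguide junction, Lara \textit{et al.}~\cite{lara} fitted a site
averaged width $\tau^{0.44}$. For one dimensional chains with Cantor spectra,
Mantica~\cite{mantica} and Pi\'{e}chon~\cite{piechon} related the moment
exponents to multifractal dimensions by renormalization arguments. Barbaroux
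and Schulz-Baldes~\cite{bsb} proved upper bounds of this type for chains whose
spectrum is a Julia set. Those results do not cover the gasket, where highly
degenerate compact modes carry almost all the spectral weight.

Here we prove matching upper and lower bounds for all positive moments,
uniformly in the time and the generation. They turn each of the three effects
of Ref.~\cite{nc} into a law with exact exponents. Our equation for the
subdiffusive exponent is the analogue of Mantica's relation, with the
dimension of the gasket in place of that of the chain. To our knowledge
neither this exponent nor the crossover law has been established before for
the gasket or for the decorated lattices. The main tool is an identity for the
power absorbed in a gasket, which controls the Green's function even at the
poles of the RSRG recursion.

Section~\ref{scheme} sets up the wave equation and the decimation.
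Section~\ref{results} states the law, Eq.~\eqref{law}, proves it and evaluates
the exponents. Section~\ref{closing} concludes.

\section{The wave equation and the decimation scheme}
\label{scheme}

\subsection{The difference equations and the moments}

The \textit{host} $\Gamma_0$ is any infinite, connected, periodic graph built
from triangles, such that each node lies in exactly two triangles and two
triangles share at most one node. The strip of Ref.~\cite{nc} and the
kagom\'{e} and hyperkagom\'{e} lattices are examples. Replacing each triangle
by an SPG of generation $n$, which has side $2^n$ and contains $3^n$
triangles, gives the graph $\Gamma_n$. Let $d(u,v)$ be its graph distance,
$H_n$ its adjacency matrix and $\rho_n$ the normalized density of states.
Every node has four neighbors, and $H_n+2$ is a sum of $3\times3$ matrices of
ones, so the spectrum lies in $[-2,4]$.

In the \textit{network} each bond is a single mode waveguide, with unit length
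and unit wave speed. We write d'Alembert's solution on the four bonds at a
node and add the results. Flux conservation cancels the derivative terms and
leaves
\begin{equation}
2[\psi(\tau+1)+\psi(\tau-1)]=H_n\psi(\tau)
\end{equation}
for the nodal amplitudes. At wave number $k$ this is $H_n\psi=4\cos k\,\psi$,
which Ref.~\cite{nc} uses with $k$ replaced by $\pi-k$. A narrow pulse
released from rest at the node $u$ gives
$\psi(\tau)=\cos[\tau\arccos(H_n/4)]\delta_u$ at integer times. In parallel we
treat the \textit{array}, that is, the tight binding or coupled mode evolution
$\psi(\tau)=e^{-i\tau H_n}\delta_u$.

For $T=1/\kappa\ge1$, the time averaged intensity at the node $v$ is
\begin{equation}
I(u,v)=\kappa\sum_{\tau\ge0}e^{-2\kappa\tau}|\psi_v(\tau)|^2 .
\end{equation}
For the array the sum is an integral. For the network we give the term
$\tau=0$ the weight $1/4$, which affects only $v=u$. The total $\sum_vI(u,v)$
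lies between two positive constants. We study the moments and the tail,
\begin{equation}
M_p=\Big\langle\sum_v d(u,v)^pI(u,v)\Big\rangle ,\qquad
\Pi(L)=\Big\langle\sum_{v:\,d(u,v)\ge L}I(u,v)\Big\rangle ,
\end{equation}
where $p>0$ and the brackets average over the source node in one period.

Let $G(z)=(z-H_n)^{-1}$ and $k=\theta+i\kappa$. Parseval's identity gives
\begin{equation}
I(u,v)=\int|G(u,v;z)|^2\,d\mu ,
\end{equation}
with
\begin{equation}
\begin{aligned}
&\text{array:}&&z=k,&&d\mu=\frac{\kappa}{2\pi}\,d\theta,&&\theta\in\mathbb R,\\
&\text{network:}&&z=4\cos k,&&d\mu=\frac{\kappa}{4\pi}\,|z'(k)|^2d\theta,
&&0<\theta<\pi .
\end{aligned}
\label{contour}
\end{equation}
The second line follows from
$\frac12+\sum_{\tau\ge1}e^{ik\tau}\cos\tau\phi=-2i\sin k/(4\cos k-4\cos\phi)$.
We call the curve traced by $z$ the \textit{contour}. If $H_n$ is replaced by
a number $x$, then $|\psi|\le1$, and therefore
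\begin{equation}
\int|z-x|^{-2}\,d\mu\le2\qquad(-2\le x\le4).
\label{onepole}
\end{equation}

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ depending at most on $p$
and the host, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. We put
$\eta=|\mathrm{Im}\,z|$. In pointwise estimates we may assume
$\mathrm{Im}\,z>0$, by complex conjugation.

\subsection{Reducing a gasket to a triangle}

An \textit{$m$-cell} is one of the gaskets of generation $m\le n$ from which
$\Gamma_n$ is built. Its diameter is $2^m$. The corners of the $m$-cells make
up a fraction $3^{-m}$ of all nodes. They form a copy of $\Gamma_{n-m}$, whose
distance $d_m$ satisfies $d=2^md_m$.

On the three corners of a cell, let $P$ project onto constant vectors and let
$Q=1-P$. The operator $z-H_n$ is the sum over elementary triangles of
$\frac12(z-4)P+\frac12(z+2)Q$. Eliminating the three inner nodes of a $1$-cell
changes the two coefficients to $z/2-4/(z-2)$ and $z/2-1/(z+1)$. By iteration,
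an $m$-cell acts on its corners as $\sigma_mP+\alpha_mQ$, where
\begin{equation}
\begin{gathered}
\sigma_m=\tfrac12t_m(z_m-4),\qquad \alpha_m=\tfrac12t_m(z_m+2),\\
z_{m+1}=R(z_m)\equiv z_m^2-3z_m,\qquad
t_{m+1}=\frac{z_m+2}{(z_m-2)(z_m+1)}\,t_m ,
\end{gathered}
\label{rsrg}
\end{equation}
with $z_0=z$ and $t_0=1$. This is the usual recursion~\cite{domany,nc}. Since
$R^{-1}[-2,4]=[-1,1]\cup[2,4]$, no $z_m$ lies in $[-2,4]$ when $z$ is not
real. For corners $r,r'$ of $m$-cells,
\begin{equation}
G(r,r';z)=t_m^{-1}g_m(r,r'),\qquad g_m=(z_m-H_{n-m})^{-1}.
\label{green}
\end{equation}

We also need the intensity on the eliminated nodes. Suppose that
$(z-H_n)\psi=0$ at the inner nodes of an $m$-cell $C$, and let $f$ be the
corner values. The quadratic form of the cell at $\psi$ equals
$\sigma_m|Pf|^2+\alpha_m|Qf|^2$. Its imaginary part is the absorption identity
\begin{equation}
\eta\sum_{u\in C}\chi_C(u)|\psi_u|^2
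=\mathrm{Im}\,\sigma_m\,|Pf|^2+\mathrm{Im}\,\alpha_m\,|Qf|^2 ,
\label{absorb}
\end{equation}
where $\chi_C$ is $1/2$ at the corners and $1$ inside, so that
$\sum_C\chi_C=1$. In particular $\beta_P=\mathrm{Im}\,\sigma_m/|t_m|$ and
$\beta_Q=\mathrm{Im}\,\alpha_m/|t_m|$ are positive.

For any two $m$-cells, let $g_m(C,C')$ be the $3\times3$ block of $g_m$
between their corners. With the Hilbert-Schmidt norm, define
\begin{equation}
Y(C,C')=\sum_{X,X'\in\{P,Q\}}\beta_X\beta_{X'}\,\|Xg_m(C,C')X'\|_2^2 .
\end{equation}
If $C$ and $C'$ have no common node, Eq.~\eqref{absorb} applies to both
arguments of $G$ and yields
\begin{equation}
\sum_{u\in C,\,v\in C'}\chi_C(u)\chi_{C'}(v)|G(u,v;z)|^2=\eta^{-2}\,Y(C,C').
\label{block}
\end{equation}

\subsection{The frequency windows}

The inverse branches of $R$ are
$\varphi_\pm(\zeta)=\frac32\pm\sqrt{\zeta+9/4}$. For a word $w=w_1\dots w_m$
of signs, put $|w|=m$ and
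\begin{equation}
\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_m},\qquad
W_w=|\varphi_w'(0)| .
\end{equation}
The empty word is allowed, and has $W=1$.

Each branch maps a disc with real diameter $(x,x')\subset(-9/4,\infty)$ into
the disc whose diameter is the image of $(x,x')$. Indeed, such a disc consists
of the points at which its diameter subtends an obtuse angle. For
$0\le a<a'$ and $\omega$ in the first quadrant, the angle subtended by
$(a^2,a'^2)$ at $\omega^2$ equals that subtended by $(a,a')$ at $\omega$ minus
that subtended by $(-a',-a)$. Taking the square root therefore increases the
angle.

It follows that both branches map the disc $|\zeta-1|<13/4$ into itself, and
likewise the smaller disc $\mathcal D=\{|\zeta-1|<25/8\}$, which contains
$[-2,4]$. We call $\mathcal D_w=\varphi_w(\mathcal D)$ a \textit{window}. The
windows with $|w|=m$ are disjoint, and their union is the set where
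$z_m\in\mathcal D$. Each point of $\mathcal D_w$ has its real part in the
interval $\mathcal I_w=\varphi_w(\mathcal D\cap\mathbb R)$.

Koebe's distortion theorem~\cite{pomm} implies that, on a fixed compact subset
of a disc, all difference quotients of a univalent function have comparable
moduli, with constants independent of the function. Every $\varphi_w$ is
univalent on the larger disc, so
\begin{equation}
|\varphi_w(\zeta)-\varphi_w(\zeta')|\asymp W_w|\zeta-\zeta'|
\quad(\zeta,\zeta'\in\mathcal D),\qquad W_{ww'}\asymp W_wW_{w'} .
\label{koebe}
\end{equation}
The choice $\zeta'=\bar\zeta$ gives $\eta\asymp W_w|\mathrm{Im}\,z_m|$ on
$\mathcal D_w$.

By the chain rule $W_w^{-2}=\prod_{i=1}^m(9+4x_i)$, where
$x_i=R^i(\varphi_w(0))\in[-1,4]$ and $x_m=0$. Each factor is at most $25$, and
is at least $9$ unless $x_i<0$. If $x_i=-x<0$, then $x_{i+1}\ge3x$, and these
two factors have product at least $(9-4x)(9+12x)\ge81$. Hence
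\begin{equation}
5^{-|w|}\le W_w\le3^{-|w|}.
\label{range}
\end{equation}
By Eq.~\eqref{koebe}, $\sum_{|w|=m}W_w^s$ is both submultiplicative and
supermultiplicative in $m$, up to constants. For each fixed $s\ge0$ there is
thus a number $\lambda(s)$ with
\begin{equation}
\sum_{|w|=m}W_w^s\asymp\lambda(s)^m .
\label{lambda}
\end{equation}
We have $\lambda(0)=2$, and $\ln\lambda$ is convex by H\"{o}lder's inequality.
Equation~\eqref{range} gives $5^{-h}\le\lambda(s+h)/\lambda(s)\le3^{-h}$ for
$h>0$.

Let $j=j(w)$ be the number of plus signs with which $w$ begins. The branch
$\varphi_+$ fixes $4$ with derivative $1/5$, while
$\mathrm{Re}\,\varphi_-<3/2$. So Eq.~\eqref{koebe} implies
\begin{equation}
5^{-j}|\zeta-4|\lesssim|\varphi_w(\zeta)-4|\lesssim5^{-j}
\qquad(\zeta\in\mathcal D).
\label{edge}
\end{equation}
The size of a window in the variable $k$ is accordingly measured by
\begin{equation}
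V_w=W_w\quad\text{(array)},\qquad V_w=5^{j(w)/2}W_w\quad\text{(network)}.
\end{equation}
For the network $V_w\asymp5^{-j/2}W_{\tilde w}$, where $\tilde w$ is $w$
without its initial plus signs. Since $j(w)\le j(ww')\le j(w)+j(w')$, both
models satisfy
\begin{equation}
5^{-|w'|}\lesssim V_{ww'}/V_w\lesssim5^{-|w'|/2}.
\label{ratio}
\end{equation}

\section{Results and discussion}
\label{results}

\subsection{The spectrum and the law of spreading}

We first record the band structure, which is a standard consequence of
decimation~\cite{fs,st}. Let the host have $2\nu$ triangles and $3\nu$ nodes
per period, and let $H_n(q)$ be the Bloch matrix. The rank of $H_0(q)+2$ is at
most $2\nu$. Thus $E(\zeta,q)=\det[\zeta-H_0(q)]/(\zeta+2)^\nu$ is a
polynomial in $\zeta$, with roots in $[-2,4]$. For the strip it is
$(\zeta-2\cos q)(\zeta-2-2\cos q)$. With $N=\nu3^{n-1}$, one decimation gives
\[
\det[z-H_n(q)]=[(z-2)(z+1)^2]^{2N}\,t_1^{3N}\det[z_1-H_{n-1}(q)].
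\]
Iterating, and using $z_1+2=(z-1)(z-2)$, we find
\begin{equation}
\det[z-H_n(q)]=(z+2)^{\nu3^n}\,E(z_n,q)
\prod_{m=0}^{n-1}(z_m^2-1)^{\nu3^{n-1-m}} .
\label{det}
\end{equation}
The flat bands at $z=-2$ and $z_m=1$ are the zeros of $\alpha_n$, which is the
criterion of Ref.~\cite{nc}. Those at $z_m=-1$ are its poles. For $n\ge1$,
$\rho_n$ has an atom of weight $1/3$ at $-2$, and the rest of it lies in
$[-1,4]$.

To state the main result, put
\begin{equation}
b=2^p/3,\qquad p_c=\log_2(3/2).
\end{equation}
For $p>p_c$ let $s(p)>0$ be the unique solution of
\begin{equation}
\lambda(s)=3/2^p .
\label{exponent}
\end{equation}
The function $5^{s/2}\lambda(s)$ decreases strictly from $2$ to $0$. Let $p_*$
be the order for which it equals $1$ at $s=s(p_*)$.

\textit{For every host and every $p>0$ there is a $T_0$ such that, for all
$n\ge0$ and all $T\ge T_0$,}
\begin{equation}
\boxed{\,M_p\asymp A_p(T)+B_p(n)\,T^p\,}
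\label{law}
\end{equation}
\textit{with constants independent of $n$ and $T$. For the array,}
\begin{equation}
A_p(T)=\begin{cases}1,&p<p_c,\\ \ln2T,&p=p_c,\\ T^{s(p)},&p>p_c,\end{cases}
\qquad B_p(n)=[b\lambda(p)]^n .
\label{array}
\end{equation}
\textit{For the network, $A_p$ is the same when $p<p_*$, whereas}
\begin{equation}
A_p(T)=\begin{cases}T^{s(p)}\ln2T,&p=p_*,\\ T^{2\ln b/\ln5},&p>p_*,\end{cases}
\label{network}
\end{equation}
\textit{and for every $p$}
\begin{equation}
B_p(n)=b^n\sum_{j=0}^n5^{-jp/2}\lambda(p)^{n-j}.
\label{networkB}
\end{equation}

The proof compares $M_p$ with a sum over the windows that are resolved in the
time $T$,
\begin{equation}
S(T)=\sum_{|w|\le n,\ V_wT\ge1}b^{|w|}
+b^n\sum_{|w|=n,\ V_wT\ge1}(V_wT)^p .
\label{S}
\end{equation}
A resolved window with $|w|=m$ carries a fraction of order $3^{-m}$ of the
light over a distance $2^m$. At the last level this fraction travels on with
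speed $2^nV_w$. In the next three subsections we show that, for some constant
$K$,
\begin{equation}
S(T/K)\lesssim M_p\lesssim S(KT)\qquad(T\ge K).
\label{sandwich}
\end{equation}
We then evaluate $S$.

\subsection{The upper bound}

Let $J$ copy the amplitude at each corner into both of its $m$-cells, and let
$P$ and $Q$ act cell by cell. Writing $H=H_{n-m}$, we have
\begin{equation}
J^{\dagger}PJ=(H+2)/3,\qquad J^{\dagger}QJ=(4-H)/3,\qquad J^\dagger J=2 .
\label{JPJ}
\end{equation}
For $-2\le y\le4$, Eq.~\eqref{rsrg} gives
\begin{equation}
h_y(z)\equiv\tfrac13(y+2)\sigma_m+\tfrac13(4-y)\alpha_m=t_m(z_m-y).
\end{equation}
The sum of $Y$ over all pairs of cells is the trace of
$\mathcal Bg_m\mathcal Bg_m^\dagger$, where
$\mathcal B=J^\dagger(\beta_PP+\beta_QQ)J$. By Eq.~\eqref{JPJ}, $\mathcal B$ is
the function $y\mapsto\mathrm{Im}\,h_y/|t_m|$ of $H$. Per node of $\Gamma_n$,
therefore,
\begin{equation}
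\sum_{C,C'}Y(C,C')=3^{-m}\int\sin^2[\arg h_y(z)]\,d\rho_{n-m}(y).
\label{sumrule}
\end{equation}
The modulus of $t_m$ has dropped out, and only a phase remains.

The real rational function $h_y$ maps the upper half plane into itself. Its
zeros and poles belong to
\begin{equation}
\mathcal Z_m(y)=R^{-m}\{y\}\cup\bigcup_{i<m}R^{-i}\{-2,-1,2\}\subset[-2,4].
\end{equation}
Let $\delta$ be the distance from $z$ to this set. The bounded harmonic
function $\arg h_y$ has a constant boundary value, $0$ or $\pi$, on the real
interval within distance $\delta$ of $z$. The rest of the real axis subtends
the angle $2\arcsin(\eta/\delta)\le\pi\eta/\delta$ at $z$. Poisson's formula
then gives $\sin\arg h_y\le\pi\eta/\delta$. So the right side of
Eq.~\eqref{sumrule} is at most $\pi^23^{-m}\eta^2U_m(z)$, where
\begin{equation}
U_m(z)=\int\mathrm{dist}[z,\mathcal Z_m(y)]^{-2}\,d\rho_{n-m}(y).
\end{equation}
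Nodes more than $2^{m+1}$ apart lie in disjoint $m$-cells, and
Eq.~\eqref{block} gives
\begin{equation}
\Big\langle\sum_{v:\,d(u,v)>2^{m+1}}|G(u,v;z)|^2\Big\rangle
\le\pi^23^{-m}U_m(z).
\label{tail}
\end{equation}
The same average with no restriction on $v$ equals $U_0(z)$.

For longer distances we use polynomial approximation of the resolvent, as in
Ref.~\cite{demko}. Write $z_m=1+3\cos(\vartheta\pm i\gamma)$, with $\vartheta$
real and $\gamma=\gamma(z_m)>0$. Let $\Delta(C,C')$ count the steps between
touching cells needed to go from $C$ to $C'$. The Hermitian operators
\[
H_P=3PJJ^\dagger P-2,\qquad H_Q=4-3QJJ^\dagger Q
\]
have spectra in $[-2,4]$ and couple only cells with $\Delta\le1$. By
Eq.~\eqref{JPJ}, $XJH=H_XXJ$ for $X=P,Q$.

Take a vector $e$ on the corners of $C'$, and put
$\psi=XJg_mJ^\dagger e=(z_m-H_X)^{-1}f$, where $f=XJJ^\dagger e$ vanishes for
$\Delta>1$. Let $\mathcal T(x)=\cos\{L\arccos[(x-1)/3]\}$, with $L$ a positive
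integer. The vector $\psi-\mathcal T(H_X)\psi/\mathcal T(z_m)$ is a polynomial
of degree $L-1$ in $H_X$ applied to $f$, so it vanishes for $\Delta>L$. Also
$\|\mathcal T(H_X)\|\le1$ and $|\mathcal T(z_m)|\ge\sinh L\gamma$. The part of
$\psi$ with $\Delta>L$ thus has norm at most $\|\psi\|\min(1,1/\sinh L\gamma)$.
Summing over $L$, and over $e$ in orthonormal bases of the ranges of $P$ and
$Q$, we get
\begin{equation}
\sum_C[1+\Delta(C,C')]^p\,Y(C,C')\lesssim(1+\gamma^{-p})\sum_CY(C,C').
\label{cheb}
\end{equation}

Now let $\ell$ be the first $m\le n$ with $z_m\notin\mathcal D$, and let
$\ell=n$ if there is none. For $m<\ell$ we apply Eq.~\eqref{tail} to the shell
$2^{m+1}<d\le2^{m+2}$. For $d>2^{\ell+1}$ we use $d\le2^\ell(1+\Delta)$ and
Eq.~\eqref{cheb} at level $\ell$. Outside $\mathcal D$ we have
$\gamma\gtrsim1$. Therefore
\begin{equation}
\Big\langle\sum_vd^p|G|^2\Big\rangle\lesssim U_0
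+\sum_{m=1}^nb^mU_m\,\mathbf 1[z_{m-1}\in\mathcal D]
+b^n\gamma(z_n)^{-p}U_n\,\mathbf 1[z_n\in\mathcal D].
\label{pointwise}
\end{equation}

Two facts allow us to integrate this bound. The first is
\begin{equation}
\int_{\mathcal D_w}U_m\,d\mu\lesssim1\qquad(|w|=m-1\text{ or }m).
\label{fact1}
\end{equation}
The map $R^{|w|}$ is one to one from $\mathcal I_w$ into $\mathcal D$. The
forward orbits of $-2$, $-1$ and $2$ meet $\mathcal D$ only in
$\{-2,-1,2,4\}$. Hence $\mathcal I_w$ contains at most six points of
$\mathcal Z_m(y)$. For $z\in\mathcal D_w$ we have
$\mathrm{Re}\,z\in\mathcal I_w$. The point of $\mathcal Z_m(y)$ closest to $z$
is then one of these six, or the first point on either side of $\mathcal I_w$.
Applying Eq.~\eqref{onepole} to these eight points proves Eq.~\eqref{fact1}.

The second fact is that, for $z$ on the contour and in $\mathcal D_w$, with
$|w|=m$,
\begin{equation}
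\gamma(z_m)\gtrsim1/(V_wT).
\label{fact2}
\end{equation}
To see this, put $y=1+3\cos\vartheta$. Since $|\sin(\vartheta+i\gamma)|$
increases with $\gamma$,
\[
|z_m-y|\le3\gamma|\sin(\vartheta+i\gamma)|=\gamma\,|(z_m-4)(z_m+2)|^{1/2}.
\]
Thus $x=\varphi_w(y)\in[-2,4]$ obeys $|z-x|\lesssim W_w\gamma|z_m-4|^{1/2}$.
For the array $|z-x|\ge\kappa$, and Eq.~\eqref{fact2} follows. For the network
write $x=4\cos\phi$. The identity
\[
\frac{2\sin k}{\cos\phi-\cos k}=\cot\frac{k-\phi}2+\cot\frac{k+\phi}2
\]
gives $|z-x|\ge|16-z^2|^{1/2}\tanh(\kappa/2)$. By Eq.~\eqref{edge} this is
$\gtrsim\kappa5^{-j/2}|z_m-4|^{1/2}$, and Eq.~\eqref{fact2} follows again.

As $\gamma$ is bounded on $\mathcal D$, Eq.~\eqref{fact2} also shows that the
contour meets $\mathcal D_w$ only if $V_wT\gtrsim1$. Integrating
Eq.~\eqref{pointwise} window by window now gives $M_p\lesssim S(KT)$.

\subsection{The contribution of the non-dispersive eigenmodes}

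Both lower bounds start from one estimate. Fix $\xi\in(3,4)$. We claim that,
for $z_m$ in a small fixed neighborhood of $\xi$,
\begin{equation}
\beta_P,\ \beta_Q\gtrsim|\mathrm{Im}\,z_m| .
\label{beta}
\end{equation}
For $m=0$ both equal $\eta/2$. For $m\ge1$, let $\sigma,\alpha,t$ denote the
values at level $m-1$. The point $z_{m-1}$ stays away from $\pm1$, $\pm2$ and
$4$. Hence $\sigma$, $\alpha$, $\sigma+\alpha$, $\sigma_m$, $\alpha_m$ and
$t_m$ all have moduli comparable to $|t|$. From
$\mathrm{Im}(\alpha\bar\sigma)=-\frac32|t|^2\,\mathrm{Im}\,z_{m-1}$ we obtain
\[
\mathrm{Im}\,\sigma+\mathrm{Im}\,\alpha\gtrsim|t\,\mathrm{Im}\,z_{m-1}|
\gtrsim|t\,\mathrm{Im}\,z_m| .
\]
The recursion~\eqref{rsrg} can be rewritten as
\[
\frac3{\sigma_m}=\frac1\sigma+\frac2\alpha,\qquad
\frac3{\alpha_m}=\frac1\alpha+\frac4{\sigma+\alpha}.
\]
All terms here have negative imaginary parts. So $\mathrm{Im}\,\sigma_m$ and
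$\mathrm{Im}\,\alpha_m$ are both
$\gtrsim\mathrm{Im}\,\sigma+\mathrm{Im}\,\alpha$, which proves
Eq.~\eqref{beta}.

If $d_m(r,r')\ge3$, the cells at $r$ and at $r'$ are disjoint and at least
$2^m(d_m-2)$ apart. Let $z\in\mathcal D_w$, with $|w|=m$ and $z_m$ near $\xi$.
For any nondecreasing $F\ge0$, Eqs.~\eqref{block}, \eqref{koebe} and
\eqref{beta} give
\begin{equation}
\Big\langle\sum_vF(d)|G|^2\Big\rangle\gtrsim\frac{3^{-m}}{W_w^2}
\Big\langle\sum_{r':\,d_m\ge3}F\big(2^m[d_m-2]\big)|g_m(r,r')|^2\Big\rangle ,
\label{lower}
\end{equation}
where the second average is over the corner $r$.

Define the real number $\theta_w$ by $z(\theta_w)=\varphi_w(\xi)$. For the
network, Eq.~\eqref{edge} gives
$\sin\theta_w\asymp5^{-j/2}=W_w/V_w\gtrsim V_w$. In both models we therefore
have $|z'(k)|\asymp W_w/V_w$ and $\eta\asymp\kappa W_w/V_w$ whenever
$|k-\theta_w|\le2cV_w$, with $c$ a small constant. Suppose that $V_wT\ge1/c$.
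By Eq.~\eqref{koebe}, the arc $|\theta-\theta_w|\le cV_w$ of the contour then
lies in $\mathcal D_w$, and on it
\begin{equation}
|z_m-\xi|\lesssim\frac{|k-\theta_w|}{V_w},\qquad
|\mathrm{Im}\,z_m|\asymp\frac\kappa{V_w},\qquad
d\mu\asymp\kappa\,\frac{W_w^2}{V_w^2}\,d\theta .
\label{arc}
\end{equation}
Taking $c$ small keeps $z_m$ as close to $\xi$ as we need.

Now let $m\le n-3$ and choose $\xi=(3+\sqrt{13})/2$. Then $R(\xi)=1$ and
$R^2(\xi)=-2$, so $\varphi_w(\xi)$ is one of the flat bands of Ref.~\cite{nc}.
The measure $\rho_{n-m-2}$ has an isolated atom of weight $1/3$ at $-2$. For
$z_m$ near $\xi$ it follows that
\[
\Big|\Big\langle\sum_{r':\,d_{m+2}=1}g_{m+2}(r,r')\Big\rangle\Big|
=\Big|\int\frac{y\,d\rho_{n-m-2}(y)}{z_{m+2}-y}\Big|
\ge\frac{2}{3|z_{m+2}+2|}-8\gtrsim\frac1{|z_m-\xi|}.
\]
The pairs in this sum have $d_m=4$. For them $|g_m|\asymp|g_{m+2}|$ by
Eq.~\eqref{green}, because $|t_{m+2}/t_m|\asymp1$. One ninth of the corners of
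$m$-cells are corners of $(m+2)$-cells. The Cauchy-Schwarz inequality thus
gives $\langle\sum_{d_m=4}|g_m|^2\rangle\gtrsim|z_m-\xi|^{-2}$.

In Eq.~\eqref{lower} take for $F$ the indicator of $d\ge2^{m+1}$, and
integrate over $|\theta-\theta_w|\le\kappa$. By Eq.~\eqref{arc}, the integrand
is $\gtrsim3^{-m}(V_w/\kappa W_w)^2$ and the measure of this arc is
$\asymp(\kappa W_w/V_w)^2$. The windows are disjoint, so
\begin{equation}
\Pi(2^{m+1})\gtrsim3^{-m}\,\#\{w:\ |w|=m,\ V_wT\ge1/c\}\qquad(m\le n-3).
\label{flat}
\end{equation}
Since $M_p\gtrsim\sum_m2^{pm}\Pi(2^{m+1})$, we conclude that
\begin{equation}
M_p\gtrsim\sum_{|w|\le n-3,\ V_wT\ge1/c}b^{|w|}.
\label{lowflat}
\end{equation}

\subsection{The contribution of the extended eigenmodes}

The host is connected, so $4$ is a simple eigenvalue of $H_0(0)$. Near $q=0$
it continues to an isolated analytic band $e(q)$. This band is not constant,
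because a Bloch wave with eigenvalue $4$ is constant by the maximum principle.
Choose a point $q_0$ near $0$ at which some derivative, say $\partial_1e$, is
nonzero. We now take $\xi=e(q_0)\in(3,4)$.

Let $z_n$ be close to $\xi$, and put $\varepsilon=|\mathrm{Im}\,z_n|$ and
$g(q)=[z_n-H_0(q)]^{-1}$. The points $q$ near $q_0$ with
$|e(q)-\mathrm{Re}\,z_n|\le\varepsilon$ have measure $\gtrsim\varepsilon$. At
each of them $\|g(q)\|\ge1/(\sqrt2\varepsilon)$. Fix an integer $l\ge p/2$, and
shift $q_1$ by $h,2h,\dots,lh$, where $h=K_1\varepsilon$. If the constant $K_1$
is large and $\varepsilon$ is small, then $\|g\|\le2^{-l-2}/\varepsilon$ at all
the shifted points. The $l$-th finite difference of $g$ with step $h$ then has
norm at least $1/(4\varepsilon)$. Parseval's identity in $q$ gives
\[
\Big\langle\sum_{r'}|e^{ihx}-1|^{2l}\,|g_n(r,r')|^2\Big\rangle
\gtrsim\varepsilon^{-1},
\]
where $x$ is the first component of the lattice vector between the unit cells
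of $r$ and $r'$.

We have $|x|\lesssim d_n$ and $\|g_n\|\le1/\varepsilon$. The terms with
$d_n\le2$ thus contribute $O(\varepsilon^{2l-2})$ and can be dropped. In the
others $|e^{ihx}-1|^{2l}\lesssim(\varepsilon d_n)^p$. Hence
\[
\Big\langle\sum_{r':\,d_n\ge3}d_n^{\,p}\,|g_n(r,r')|^2\Big\rangle
\gtrsim\varepsilon^{-p-1}.
\]
We insert this in Eq.~\eqref{lower}, with $m=n$ and $F(d)=d^p$, and integrate
over the whole arc $|\theta-\theta_w|\le cV_w$. By Eq.~\eqref{arc},
$\varepsilon\asymp1/(V_wT)$ and the arc has measure $\asymp W_w^2/(V_wT)$.
Therefore
\begin{equation}
M_p\gtrsim b^n\sum_{|w|=n,\ V_wT\ge1/c}(V_wT)^p .
\label{lowext}
\end{equation}

It remains to account for the words of $S(T/K)$ with $n-2\le|w|\le n$. For
large $K$, Eq.~\eqref{ratio} shows that each of them extends to a word counted
in Eq.~\eqref{lowext}, and no extension is used more than three times.
Equations~\eqref{lowflat} and \eqref{lowext} thus give $M_p\gtrsim S(T/K)$.
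This proves Eq.~\eqref{sandwich}.

\subsection{Summing over the hierarchy}

By Eq.~\eqref{ratio}, the sum over all extensions of a word obeys
\begin{equation}
\sum_{w'}b^{|ww'|}V_{ww'}^p\lesssim b^{|w|}V_w^p\sum_{i\ge0}(2b\,5^{-p/2})^i
\lesssim b^{|w|}V_w^p ,
\label{ext}
\end{equation}
because $2b\,5^{-p/2}=\frac23(2/\sqrt5)^p<1$. It follows that, for $T\ge1$,
\begin{equation}
S(T)\asymp\mathcal N(T)+T^p\,b^n\sum_{|w|=n}V_w^p,\qquad
\mathcal N(T)=\sum_{w:\,V_wT\ge1}b^{|w|},
\label{split}
\end{equation}
where $\mathcal N$ includes words of every length. Indeed, the right side
exceeds $S$ by two groups of terms. The first consists of the words longer than
$n$ in $\mathcal N$. Inserting the factor $(V_wT)^p\ge1$ and using
Eq.~\eqref{ext} bounds them by a multiple of the second term in
Eq.~\eqref{split}. The other group consists of the words of length $n$ with
$V_wT<1$ in that second term. Collect them according to their longest prefix
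$w_0$ with $V_{w_0}T\ge1$. Equation~\eqref{ratio} gives $V_{w_0}T\lesssim1$, so
by Eq.~\eqref{ext} each collection contributes $\lesssim b^{|w_0|}$, which is
a term of $S$.

The coefficient of $T^p$ in Eq.~\eqref{split} is $\asymp B_p(n)$. This follows
from Eq.~\eqref{lambda}, after sorting the words by $j(w)$ in the case of the
network.

Next we evaluate $\mathcal N$ for the array. If $p<p_c$, then $2b<1$ and
$\mathcal N\asymp1$. Otherwise choose $s\ge0$ with $b\lambda(s)=1$, and give
each word the mass $b^{|w|}W_w^s$. By Eqs.~\eqref{koebe} and \eqref{lambda},
the extensions of $w$ to any given length have total mass comparable to that
of $w$. Let $\mathcal A_i$ be the set of words with
$K_2^{-i-1}<W_w\le K_2^{-i}$, where $K_2$ is a large constant. By
Eq.~\eqref{ratio}, every sufficiently long word has at least one prefix in
$\mathcal A_i$, and at most a bounded number. So $\mathcal A_i$ has total mass
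$\asymp1$, that is,
\[
\sum_{w\in\mathcal A_i}b^{|w|}\asymp K_2^{is}.
\]
Summing over $i$ up to $\ln T/\ln K_2$ gives $\mathcal N\asymp\ln2T$ for $s=0$
and $\mathcal N\asymp T^s$ for $s>0$. This is Eq.~\eqref{array}.

For the network, sorting the words by $j(w)$ gives
\[
\mathcal N(T)\asymp\sum_{0\le j\le2\log_5T}b^j\,
A_p^{\rm array}(5^{-j/2}T).
\]
For $p\le p_c$ we have $b\le1/2$, and the term $j=0$ dominates. For $p>p_c$ the
sum is $T^s$ times a geometric series of ratio
$b\,5^{-s/2}=[5^{s/2}\lambda(s)]^{-1}$. This ratio passes through $1$ at
$p=p_*$, which yields Eq.~\eqref{network}.

The right side of Eq.~\eqref{law} changes by a bounded factor when $T$ is
multiplied by $K$. Equation~\eqref{sandwich} therefore completes the proof of
Eq.~\eqref{law}.

\subsection{Slow light and the crossover}

The function $\lambda$ can be bracketed by hand. Put $c_1=-9/4$ and
$c_{i+1}=R(c_i)$, so that $c_2=11.8125$, $c_3=104.097\ldots$ and
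$c_4=10524.0\ldots$. For $s=2$ we follow Levin, Sodin and
Yuditskii~\cite{lsy}. The sum in Eq.~\eqref{lambda} equals
$(\mathcal L^m1)(0)$, where
\[
(\mathcal Lf)(y)=\frac{f(\varphi_+(y))+f(\varphi_-(y))}{9+4y},\qquad
\mathcal L\,\frac1{y-c_i}=\frac1{R'(c_i)}
\Big[\frac1{y-c_{i+1}}-\frac1{y-c_1}\Big].
\]
For $\Lambda>0$ let $a_0=1$ and $a_i=\Lambda^{-i}/[R'(c_1)\cdots R'(c_i)]$. The
function $f=\sum_{i\ge0}a_i/(y-c_{i+1})$ is positive on $[-1,4]$, since
$a_i<0$ and $c_{i+1}>4$ for $i\ge1$. It satisfies $\mathcal Lf=\Lambda f$ when
$\sum_{i\ge0}a_i=0$. As $\mathcal L$ preserves positivity, $\lambda(2)$ is this
value of $\Lambda$, the positive root of
\begin{equation}
1=\frac1{7.5\,\Lambda}+\frac1{154.6875\,\Lambda^2}
+\frac1{31741.1\ldots\Lambda^3}+\cdots .
\end{equation}
Near the root the omitted terms total less than $10^{-5}$, and
$0.1719<\lambda(2)<0.1720$.

The product of $x+9/4$ over the roots of $R^i(x)=0$ is $|c_{i+1}|$. The mean of
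$-\ln W_w$ over $|w|=m$ is therefore $\sum_{i=1}^m(\ln2+2^{-i}\ln|c_i|)$. From
$i=4$ on the summands decrease and are less than $1.272$. Jensen's inequality
now bounds $\ln\lambda$ from below, and the chord between $s=0$ and $s=2$
bounds it from above:
\begin{equation}
\ln2-1.272\,s\le\ln\lambda(s)\le\ln2-1.2267\,s\qquad(0\le s\le2).
\label{bracket}
\end{equation}
Consequently
\begin{equation}
0.771<s(2)<0.800,\qquad3.3<p_*<3.5 .
\end{equation}

Since $\lambda(2)<1/5$, the term $j=n$ dominates Eq.~\eqref{networkB} at $p=2$.
The mean square displacement is thus
\begin{equation}
M_2\asymp T^{s(2)}+v_n^2T^2,\qquad
v_n=\begin{cases}(4/15)^{n/2}\approx0.516^n&\text{(network)},\\
[4\lambda(2)/3]^{n/2}\approx0.479^n&\text{(array)}.\end{cases}
\label{msd}
\end{equation}
The root mean square speed of the light falls by about one half per
generation. The motion is subdiffusive up to a time of order
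$v_n^{-2/[2-s(2)]}$, and ballistic afterwards.

At fixed $T$ the ballistic term disappears as $n\to\infty$, and $A_p(T)$
describes the gasket itself. No single exponent governs its moments. At
$p=d_f=\log_23$, Eq.~\eqref{exponent} reads $\lambda(s)=1$, and
Eq.~\eqref{bracket} gives $s(d_f)<0.566$. Scaling with one length would require
$s(2)=2s(d_f)/d_f<0.72$, which is excluded.

The fitted mean square exponents, $0.73$ in Ref.~\cite{rojo} and
$2\times0.44$ in Ref.~\cite{lara}, lie on either side of $s(2)$. They come
from finite time windows and somewhat different observables, so the comparison
is only indicative. For $p>p_*$ the exponent of the network equals
$(p-d_f)/\log_2\sqrt5$. The walk dimension $\log_2\sqrt5$ proposed for coined
walks on the gasket~\cite{boettcher} thus governs the high moments, but not the
mean square displacement.

\subsection{Spatial distribution of the light and staggered localization}

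The same estimates fix the intensity profile. The set $\mathcal Z_m(y)$ has
fewer than $2^{m+2}$ points. By Eqs.~\eqref{onepole} and \eqref{tail}, the
intensity beyond the distance $2^{m+1}$ is $\lesssim(2/3)^m$ at all times. Once
$T\ge5^m/c$, all $2^m$ words are counted in Eq.~\eqref{flat}, by
Eq.~\eqref{range}. In both models, for $n\ge3$ and $1\le L\le2^{n-2}$, we
obtain
\begin{equation}
\Pi(L)\asymp L^{-\log_2(3/2)}\qquad\text{for all }T\ge L^{\log_25}/c .
\end{equation}
This is the quantitative form of staggered localization. However long one
waits, all but a fraction of order $L^{-p_c}$ of the time averaged intensity
stays within a distance $L$ of the source, where $p_c\approx0.585$. The tail is
algebraic over the whole range of scales inside a gasket, so it defines no
localization length.

\section{Closing remarks}
\label{closing}

We have obtained all positive moments of a pulse in the fractal-kagom\'{e}
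network, at every generation, with matching upper and lower bounds. The
hierarchy of flat bands produces an algebraic tail and subdiffusion with a
continuum of exponents. The dispersive bands add a ballistic term whose speed
decreases exponentially with the generation. The host affects only the
constants, so a strip and a three dimensional lattice obey the same law.

The results concern nodal intensities in an ideal structure, averaged over the
time and the source. They do not fix the prefactors, and a special source such
as a corner may have different exponents. The effect of disorder in the
waveguide lengths remains open.

\end{document}
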